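\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}

\title{On the Length of Cyclotomic Numerical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the conjecture of Borz\`i, Herrera-Poyatos and Moree that a numerical semigroup whose polynomial is a product of $\ell$ cyclotomic polynomials has at most $\ell+1$ minimal generators. We prove it, for any number of generators and factors, whenever the index of each factor has at most four distinct prime divisors. In particular it holds for all Frobenius numbers up to $478$, where it had been checked by computer up to $70$. We do not prove the conjecture in full. However, we show without any hypothesis that the number of generators is bounded in terms of $\ell$ alone, and we obtain a linear bound when the primes involved are bounded and a quadratic bound when they are large.
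\end{abstract}

\tableofcontents

\section{Introduction}

Numerical semigroups whose Hilbert series vanish only at roots of unity have received much attention over the last decade (see for instance \cite{BHM}, \cite{CGHM}, \cite{CGM} and \cite{Xing}). The basic problem is to recover additive information about such a semigroup from the factorization of its Hilbert series. This is difficult because relations and higher syzygies of equal degree cancel in that series, so that even the number of generators is not visibly controlled by the number of factors. In this article we relate these two numbers.

A \emph{numerical semigroup} is a submonoid $S$ of $\N=\{0,1,2,\dots\}$ with finite complement, and we always assume that $S\neq\N$. Its \emph{embedding dimension} $e(S)$ is the number of its minimal generators, and its \emph{Frobenius number} is the largest integer outside it. Its Hilbert series and its polynomial are
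\[ H(x)=\sum_{s\in S}x^s,\qquad P(x)=(1-x)H(x).\]

\begin{defn}
The semigroup $S$ is \emph{cyclotomic} if $P=\prod_{n\geq 2}\Phi_n^{c_n}$ for some integers $c_n\geq0$, where $\Phi_n$ is the $n$th cyclotomic polynomial. In this case the integers $n\geq2$ with $c_n>0$ are the \emph{orders} of $S$, and the \emph{length} of $S$ is $\ell(S)=\sum_{n\geq2}c_n$.
\end{defn}

If the semigroup ring of $S$ is a complete intersection then $S$ is cyclotomic. The converse is the main open problem in the subject.

\begin{conj}[Ciolan--Garc\'ia-S\'anchez--Moree {\cite[Conjecture 1]{CGM}}]\label{conj:ci}
Every cyclotomic numerical semigroup is a complete intersection.
\end{conj}

Our subject is the following consequence of it.

\begin{conj}[Borz\`i--Herrera-Poyatos--Moree {\cite[Conjecture 5.5]{BHM}}]\label{conj:length}
If $S$ is a cyclotomic numerical semigroup then $e(S)\leq\ell(S)+1$.
\end{conj}

The cases of Conjecture \ref{conj:length} in the literature come from cases of Conjecture \ref{conj:ci}, and require the embedding dimension, the length or the Frobenius number to be small (see Section \ref{sec:previous}). Our first theorem restricts none of these. Write $\omega(n)$ for the number of distinct primes dividing $n$.

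\begin{thm}\label{thm:four}
Let $S$ be a cyclotomic numerical semigroup, and let $w$ be the maximum of $\omega(n)$ over the orders $n$ of $S$. If $w\leq4$ then $e(S)\leq\ell(S)+1$. In general,
\[ e(S)\leq 1+\binom{w-2}{\lfloor (w-2)/2\rfloor}\ell(S).\]
\end{thm}

\begin{cor}\label{cor:frob}
Conjecture \ref{conj:length} holds whenever the Frobenius number of $S$ is at most $478$.
\end{cor}

A single cyclotomic polynomial can involve arbitrarily many primes, so Theorem \ref{thm:four} does not by itself bound $e(S)$ in terms of $\ell(S)$. The next theorem supplies what is missing.

\begin{thm}\label{thm:primes}
Let $S$ be a cyclotomic numerical semigroup of length $\ell$. The least common multiple of the orders of $S$ has at most $2\ell$ distinct prime divisors. Consequently
\[ e(S)\leq 1+\ell\binom{2\ell-2}{\ell-1}.\]
\end{thm}

Both theorems rest on an identity, proved in Section \ref{sec:meansquare}: for $0\neq s\in S$, the sum of $|H(\zeta)|^2$ over the non-trivial $s$th roots of unity is $s^2/12$ plus a constant. Since the summands are non-negative, this limits the roots of unity at which $H$ can vanish.

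The exponential bound in Theorem \ref{thm:primes} can be greatly improved if the primes involved are either small or large. For small primes we use an integral that detects only the factors $\Phi_n$ with $\omega(n)=2$.

\begin{thm}\label{thm:small}
If $S$ is a cyclotomic numerical semigroup then
\[ e(S)\leq 1+9\sum_{n=p^aq^b}c_n\log p\,\log q,\]
where the sum is over the orders with exactly two prime divisors $p$ and $q$. In particular, if no order of $S$ is divisible by a prime greater than $y$, then $e(S)\leq1+9(\log y)^2\ell(S)$.
\end{thm}

\begin{thm}\label{thm:large}
Let $S$ be a cyclotomic numerical semigroup. Suppose that, for each order $n$, all prime divisors of $n$ other than the smallest exceed $2^{\omega(n)-2}$. Then every minimal generator of $S$ has the form $n/q$, with $n$ an order and $q$ a prime. In particular, $e(S)\leq2\ell(S)^2$.
\end{thm}

We stress that these results fall short of Conjecture \ref{conj:length}. When some order has five or more distinct prime divisors we obtain only the weaker bounds above, and we make no claim about Conjecture \ref{conj:ci}.

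\bigskip

Throughout, $\mu$ is the M\"obius function and logarithms are natural. For a finite set $I$ of primes we write $p_I$ for the product of its elements. A \emph{gap} is a positive integer outside $S$, and the \emph{multiplicity} of $S$ is its least positive element.

\section{Semigroup Polynomials}
\label{sec:polys}

In this section we collect the elementary facts that we need. We have
\[ P(x)=1-(1-x)\sum_{g\text{ a gap}}x^g,\]
so $P(0)=P(1)=1$, and the degree of $P$ is one more than the Frobenius number. For $0\neq s\in S$, the \emph{Ap\'ery set} $W_s$ consists of the least element of $S$ in each residue class modulo $s$. Its generating polynomial is
\begin{equation}\label{eq:apery}
A_s(x)=\sum_{v\in W_s}x^v=(1-x^s)H(x)=(1+x+\cdots+x^{s-1})P(x).
\end{equation}

Now let $S$ be cyclotomic, and write $Z$ for its set of orders. For $n\geq2$, the integer $\Phi_n(1)$ is $p$ if $n$ is a power of the prime $p$, and is $1$ otherwise. Hence $\omega(n)\geq2$ for all $n\in Z$. It is convenient to set $c_1=-1$, so that $c_n$ is the order of vanishing of $H$ at a primitive $n$th root of unity for every $n\geq1$. Since $\prod_{j\mid n}(1-x^j)^{\mu(n/j)}$ is $\Phi_n$ for $n\geq2$ and $1-x$ for $n=1$, we get a finite product
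\begin{equation}\label{eq:exponents}
H(x)=\prod_{j\geq1}(1-x^j)^{\varepsilon_j},\qquad
\varepsilon_j=\sum_{n:\,j\mid n}\mu(n/j)c_n,\qquad
c_n=\sum_{j:\,n\mid j}\varepsilon_j.
\end{equation}

The next lemma is in \cite{CGHM}; we include the short proof.

\begin{lem}\label{lem:exponents}
If $j$ is a gap then $\varepsilon_j=0$, and if $j$ is a minimal generator then $\varepsilon_j=-1$.
\end{lem}
\begin{proof}
Let $h_j$ be the coefficient of $x^j$ in $\log H=\sum_{k\geq1}(-1)^{k-1}(H-1)^k/k$. It is $0$ if $j$ is a gap, and $1$ if $j$ is a minimal generator. By \eqref{eq:exponents} we have $jh_j=-\sum_{i\mid j}i\varepsilon_i$. Every proper divisor of a gap or of a minimal generator is a gap, so the result follows by induction on $j$.
\end{proof}

The last formula in \eqref{eq:exponents} also gives the following, on changing the order of summation.

\begin{lem}\label{lem:duality}
Let $g$ be a real-valued function on the positive integers, and let $G(j)=\sum_{k\mid j}g(k)$. Then
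\[ \sum_{j\geq1}\varepsilon_jG(j)=-g(1)+\sum_{n\in Z}c_ng(n).\]
\end{lem}

In particular, taking $G=1$ we see that $\sum_j\varepsilon_j=-1$.

\section{A Mean Square and a Non-Vanishing Criterion}
\label{sec:meansquare}

In this section $S$ is any numerical semigroup, not necessarily cyclotomic. Let $\sigma$ be the second derivative of $\log P(\e^t)$ at $t=0$, and define
\[ u(1)=1-12\sigma,\qquad u(n)=12\sum_{\zeta\text{ of order }n}|H(\zeta)|^2\quad(n\geq2).\]
For $n\geq2$ we have $u(n)\geq0$, with equality if and only if $\Phi_n$ divides $P$. The number $u(1)$ may be negative.

\begin{lem}\label{lem:meansquare}
If $0\neq s\in S$ then $\sum_{k\mid s}u(k)=s^2$.
\end{lem}
\begin{proof}
Let $\zeta\neq1$ be an $s$th root of unity. Differentiating $A_s(x)=(1-x^s)H(x)$ at $\zeta$, we obtain
\[ \sum_{v\in W_s}v\zeta^v=-sH(\zeta).\]
As $W_s$ is a complete set of residues modulo $s$, Parseval's identity says that the squared moduli of the left-hand side, summed over all $s$th roots of unity, total $s\sum_{v\in W_s}v^2$. Removing the term $\zeta=1$ and dividing by $s^2$ gives
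\[ \sum_{\zeta^s=1,\ \zeta\neq1}|H(\zeta)|^2=\frac1s\sum_{v\in W_s}v^2-\Bigl(\frac1s\sum_{v\in W_s}v\Bigr)^2.\]
The right-hand side is the variance of $W_s$, which is the second derivative of $\log A_s(\e^t)$ at $t=0$. By \eqref{eq:apery} this equals $(s^2-1)/12+\sigma$. Multiplying by $12$ and adding $u(1)$ completes the proof.
\end{proof}

For an integer $n$ with $\omega(n)\geq2$, let $\Gamma_n$ be the graph whose vertices are the primes dividing $n$, with distinct primes $p$ and $q$ adjacent whenever $n/(pq)\in S$. The proof of the next proposition uses the spanning-tree form of inclusion--exclusion due to Hunter \cite{Hunter}.

\begin{prop}\label{prop:connected}
If $\Gamma_n$ is connected then $\Phi_n$ does not divide $P$.
\end{prop}
\begin{proof}
Choose a spanning tree $T$ of $\Gamma_n$. Every vertex lies on an edge of $T$, and $S$ is closed under taking multiples, so $S$ contains $n$, every $n/p$, and $n/(pq)$ for every edge $\{p,q\}$ of $T$.

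For $k\mid n$, let $T_k$ be the subgraph of $T$ induced on those primes $p$ such that $k\mid n/p$, and let $\theta(k)$ be $1$ minus the number of components of $T_k$. As $T_k$ is a forest,
\[ \theta(k)=1-\#\{p: k\mid n/p\}+\#\{\{p,q\}\in T: k\mid n/(pq)\}.\]
Lemma \ref{lem:meansquare} therefore yields
\[ \sum_{k\mid n}\theta(k)u(k)=n^2\Bigl(1-\sum_{p\mid n}\frac1{p^2}+\sum_{\{p,q\}\in T}\frac1{p^2q^2}\Bigr),\]
which is positive because $\sum_{i\geq2}i^{-2}<1$.

Now $T_n$ is empty and $T_1=T$, so $\theta(n)=1$ and $\theta(1)=0$. For every other divisor $k$ of $n$ the forest $T_k$ is non-empty, so $\theta(k)\leq0$, while $u(k)\geq0$. The sum above is thus at most $u(n)$, and hence $u(n)>0$.
\end{proof}

\section{Counting Generators}
\label{sec:counting}

In this section we prove Theorem \ref{thm:four}. We first write $e(S)-1$ as a sum of Euler characteristics, one for each irreducible factor of $P$, and then bound each of them using Proposition \ref{prop:connected}.

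By a \emph{complex} on a finite set we mean a collection $\Delta$ of subsets, possibly empty, that is closed under taking subsets. We write $\chi(\Delta)=\sum_{I\in\Delta}(-1)^{|I|}$. Let $V$ be the set of sums of two non-zero elements of $S$, that is, the set of non-zero elements of $S$ that are not minimal generators. Since $V$ is closed under taking positive multiples,
\[ \Delta_n=\{I: n/p_I\in V\}\]
is a complex on the set of primes dividing $n$.

\begin{prop}\label{prop:count}
If $S$ is cyclotomic then $e(S)-1=\sum_{n\in Z}c_n\chi(\Delta_n)$.
\end{prop}
\begin{proof}
The sum of all the $\varepsilon_j$ is $-1$, so Lemma \ref{lem:exponents} gives $\sum_{j\in V}\varepsilon_j=e(S)-1$. Apply Lemma \ref{lem:duality} with $G$ the characteristic function of $V$. By M\"obius inversion $g(n)=\chi(\Delta_n)$, and $g(1)=0$ as $1\notin V$.
\end{proof}

\begin{example}
Let $S=\langle4,6,9\rangle$, so that $P=\Phi_6\Phi_{12}\Phi_{18}$. The complex $\Delta_6$ is empty, whereas $\Delta_{12}=\Delta_{18}=\{\emptyset\}$. The proposition reads $3-1=0+1+1$.
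\end{example}

Write $b(k)=\binom{k}{\lfloor k/2\rfloor}$. The first bound in the next lemma is well known, and follows for example from \cite{BK}.

\begin{lem}\label{lem:euler}
Let $\Delta$ be a complex on a set $X$ of size $k\geq1$. Then $\chi(\Delta)\leq b(k-1)$, and if $k\leq3$ then $\chi(\Delta)\leq1$.
\end{lem}
\begin{proof}
Fix $v\in X$, and cancel $I$ against $I\cup\{v\}$ whenever $v\notin I$ and both lie in $\Delta$. The sets that remain are those $I\subseteq X\setminus\{v\}$ with $I\in\Delta$ and $I\cup\{v\}\notin\Delta$. The subsets of $X\setminus\{v\}$ can be partitioned into $b(k-1)$ saturated chains \cite{BTK}. The remaining sets meet each chain in an interval, along which the signs alternate, so each chain contributes at most $1$.

For the second statement, a graph with at most three vertices has no more edges than vertices, so $\Delta$ has no more sets of size $2$ than of size $1$.
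\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Proposition \ref{prop:count}, it suffices to show for each $n\in Z$ that $\chi(\Delta_n)\leq b(w-2)$, and that $\chi(\Delta_n)\leq1$ if $\omega(n)\leq4$. We may assume that $\Delta_n$ is non-empty.

By Proposition \ref{prop:connected}, the primes dividing $n$ can be partitioned into non-empty sets $X$ and $Y$ with no edge of $\Gamma_n$ between them. Any two elements of a member of $\Delta_n$ are adjacent in $\Gamma_n$, since $V\subseteq S$. Hence $\Delta_n$ is the union of a complex $\Delta_X$ on $X$ and a complex $\Delta_Y$ on $Y$, which have just the empty set in common, and
\[ \chi(\Delta_n)=\chi(\Delta_X)+\chi(\Delta_Y)-1.\]
If $\omega(n)\leq4$ then $|X|,|Y|\leq3$, and so $\chi(\Delta_n)\leq1$ by Lemma \ref{lem:euler}. In general, put $i=|X|-1$ and $j=|Y|-1$, so that $i+j\leq w-2$. The same lemma and Vandermonde's identity give
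\[ \chi(\Delta_n)\leq b(i)+b(j)-1\leq b(i)b(j)\leq b(i+j)\leq b(w-2).\qedhere\]
\end{proof}

If $\omega(n)\geq5$ then the degree of $\Phi_n$ is at least $1\cdot2\cdot4\cdot6\cdot10=480$. A semigroup with such an order has Frobenius number at least $479$, and Corollary \ref{cor:frob} follows.

\section{The Number of Primes}
\label{sec:primes}

We now prove Theorem \ref{thm:primes}. The idea is that, if there are too many primes, then one can discard some of the factors of the product in \eqref{eq:exponents} in such a way that $\sum_j\varepsilon_jj^2$ decreases, whereas Lemma \ref{lem:meansquare} shows that it cannot. We need a truncated form of M\"obius inversion.

\begin{lem}\label{lem:truncate}
Let $d$ be a divisor of $n$ with $\mu(d)=1$, and let $B(n,d)$ be the set of divisors $k$ of $n/d$ such that every prime dividing $n/k$ divides $d$. If $G(j)=\sum_{k\mid j}g(k)$, then
\[ \sum_{j\mid n/d}\mu(n/j)G(j)=\sum_{k\in B(n,d)}g(k).\]
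Furthermore,
\[ \sum_{j\mid n/d}\mu(n/j)j^2=n^2\prod_{p\mid d}\frac1{p^2}\prod_{p\mid n,\ p\nmid d}\Bigl(1-\frac1{p^2}\Bigr).\]
\end{lem}
\begin{proof}
Write $j=n/(di)$. Then $\mu(n/j)=\mu(di)$ is $\mu(i)$ if $i$ is prime to $d$, and $0$ otherwise. The second formula follows at once. In the first, for $k\mid n/d$, the coefficient of $g(k)$ on the left is the sum of $\mu(i)$ over the divisors $i$ of $n/(dk)$ that are prime to $d$. This is $1$ if $k\in B(n,d)$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $N$ be the least common multiple of the orders. We show that $\omega(N)\leq2|Z|$. Since $|Z|\leq\ell$, both assertions then follow, the second by Theorem \ref{thm:four}.

Suppose that $\omega(N)>2|Z|$. For each $n\in Z$, choose a prime $r_n$ dividing $n$, and let $T(n)$ be the set of primes dividing $N$ but not $N/n$. More than $|Z|$ primes dividing $N$ are different from all of the $r_n$. To each such prime $p$ attach the vector in $\mathbb{F}_2^Z$ that records which of the sets $T(n)$ contain $p$. These vectors are linearly dependent. Hence there is a non-empty set $\Pi$ of primes dividing $N$, containing no $r_n$, such that $\Pi\cap T(n)$ has even size for all $n\in Z$.

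Let $M=N/p_\Pi$, and for $n\in Z$ let $d_n$ be the product of the primes in $\Pi\cap T(n)$. Then $\gcd(n,M)=n/d_n$ and $\mu(d_n)=1$. Every prime dividing $N$ lies in some $T(n)$, so $d_n>1$ for at least one $n$. We compare
\[ \Sigma=\sum_{j\geq1}\varepsilon_jj^2\qquad\text{and}\qquad\Sigma'=\sum_{j\mid M}\varepsilon_jj^2.\]
For any function $G$, the formula for $\varepsilon_j$ in \eqref{eq:exponents} gives
\begin{equation}\label{eq:truncated}
\sum_{j\mid M}\varepsilon_jG(j)=-G(1)+\sum_{n\in Z}c_n\sum_{j\mid n/d_n}\mu(n/j)G(j),
\end{equation}
and the sum over all $j$ is obtained by replacing each $d_n$ with $1$.

First take $G(j)=j^2$. As $p^{-2}<1-p^{-2}$ for every prime $p$, the second formula of Lemma \ref{lem:truncate} shows that $\Sigma'<\Sigma$.

Now take $G(j)=\sum_{k\mid j}u(k)$. By Lemmas \ref{lem:exponents} and \ref{lem:meansquare}, $G(j)=j^2$ whenever $\varepsilon_j\neq0$. Since $u$ vanishes on $Z$, Lemma \ref{lem:duality} gives $\Sigma=-u(1)$. On the other hand, \eqref{eq:truncated} and Lemma \ref{lem:truncate} give
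\[ \Sigma'=-u(1)+\sum_{n\in Z}c_n\sum_{k\in B(n,d_n)}u(k).\]
The prime $r_n$ divides $n$ but not $d_n$, so $1\notin B(n,d_n)$. Every term of the double sum is therefore non-negative, and $\Sigma'\geq\Sigma$. This is a contradiction.
\end{proof}

\section{Relationship to Previous Work}
\label{sec:previous}

Before turning to the last two theorems, we compare the results so far with what was known.

Conjecture \ref{conj:length} was proved for complete intersections in \cite{BHM}, so it holds wherever Conjecture \ref{conj:ci} does. The latter is known in the following cases:
\begin{enumerate}
\item $e(S)\leq3$, by \cite{CGM};
\item $e(S)=4$, by Xing \cite{Xing} and independently \cite{Four};
\item $\ell(S)\leq2$, by \cite{BHM};
\item Frobenius number at most $70$, by computer (see \cite{BHM} and \cite{CGM}).
\end{enumerate}
It is also proved in \cite{CGHM} under restrictions on the Betti elements of $S$. Particular families of symmetric semigroups are shown not to be cyclotomic in \cite{HM}, \cite{SS} and \cite{Zhang}. Our arguments differ from these in that they use nothing about the relations of $S$, and do not pass through Conjecture \ref{conj:ci}.

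Lemma \ref{lem:meansquare} has several relatives. Moments of Ap\'ery sets are computed from the factorization \eqref{eq:apery} in \cite{Moree}. The variance of $W_s$ is, up to normalization, the quadratic form that gives the size of an $s$-core partition \cite{GKS}. Logarithmic derivatives of $P$ at $1$ are used as a test for cyclotomicity in \cite{HM}. What matters here is that the variance is a sum of non-negative terms indexed by roots of unity, which vanish exactly at the roots of $P$.

\section{Small Primes}
\label{sec:small}

In this section we prove Theorem \ref{thm:small}. For a product $f$ of cyclotomic polynomials with $f(1)=1$, define
\[ \mathcal{I}(f)=-\int_0^\infty\log f(\e^{-t})\,\frac{dt}{t}.\]
The function $\log f(\e^{-t})$ is $O(t)$ as $t\to0$ and decays exponentially as $t\to\infty$, so the integral converges absolutely, and $\mathcal{I}(fg)=\mathcal{I}(f)+\mathcal{I}(g)$. We evaluate $\mathcal{I}$ on each irreducible factor, and then compare both $\mathcal{I}(P)$ and $e(S)$ with the multiplicity of $S$.

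\begin{prop}\label{prop:integral}
If $n$ has exactly two prime divisors $p$ and $q$ then $\mathcal{I}(\Phi_n)=\log p\,\log q$. If $\omega(n)\geq3$ then $\mathcal{I}(\Phi_n)=0$.
\end{prop}
\begin{proof}
In this proof $\Gamma$ and $\zeta$ denote the gamma function and the Riemann zeta function. For $z>0$, expanding the logarithm gives
\[ -\int_0^\infty\log(1-\e^{-jt})\,t^{z-1}\,dt=\Gamma(z)\zeta(z+1)j^{-z}.\]
Multiplying by $\mu(n/j)$ and summing over $j\mid n$, we get
\[ -\int_0^\infty\log\Phi_n(\e^{-t})\,t^{z-1}\,dt=\Gamma(z)\zeta(z+1)\,n^{-z}\prod_{p\mid n}(1-p^z).\]
Let $z\to0$. The left-hand side tends to $\mathcal{I}(\Phi_n)$ by dominated convergence. On the right, $\Gamma(z)\zeta(z+1)\sim z^{-2}$ and $1-p^z\sim-z\log p$, and the result follows.
\end{proof}

\begin{lem}\label{lem:lower}
If $S$ is cyclotomic of multiplicity $m$, then $\mathcal{I}(P)\geq\log m$ and $\mathcal{I}(P)\geq(\log m)^2/5$.
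\end{lem}
\begin{proof}
Let $x=\e^{-t}$ with $t>0$. Since $S\subseteq\{0,m,m+1,\dots\}$ and $m\geq2$, we have
\[ 0<P(x)\leq1-x+x^m<1.\]
Thus $-\log P(x)\geq\e^{-t}-\e^{-mt}>0$, and Frullani's integral gives $\mathcal{I}(P)\geq\log m$. This also proves the second bound if $\log m\leq5$, so assume that $\log m>5$.

We have $1-x\leq t$ and $x^m\leq1/(\e mt)$, whence
\[ -\log P(x)\geq\min\Bigl\{\log\frac1{2t},\ \log\frac{\e mt}2\Bigr\}.\]
On the interval $2/(\e m)\leq t\leq1/2$, the graph of the right-hand side against $\log t$ bounds a triangle of base $L=\log(\e m/4)$ and height $L/2$. As $L\geq0.9\log m$, we obtain $\mathcal{I}(P)\geq L^2/4\geq(\log m)^2/5$.
\end{proof}

In particular, every cyclotomic numerical semigroup has an order with exactly two prime divisors.

\begin{lem}\label{lem:upper}
If $S$ is cyclotomic of multiplicity $m\geq3$, then $e(S)-1\leq\frac95(\log m)^2$.
\end{lem}
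\begin{proof}
Let $A=A_m$ and $z=1/\log m$, so that $0<z<1$. By \eqref{eq:apery}, $A$ has no zero in the open unit disc. Hence $A^z$, normalized to be $1$ at the origin, is holomorphic there. Its Taylor series is the formal expansion of $\sum_k\binom zk(A-1)^k$. Each minimal generator $a\neq m$ lies in $W_m$, and is not a sum of two or more non-zero elements of $W_m$, so the coefficient of $x^a$ in $A^z$ is $z$.

For $0<r<1$, Parseval's identity and Jensen's inequality give
\[ 1+z^2\sum_{a\neq m}r^{2a}\leq\frac1{2\pi}\int_0^{2\pi}|A(r\e^{\mathrm{i}\theta})|^{2z}\,d\theta
\leq\Bigl(\frac1{2\pi}\int_0^{2\pi}|A(r\e^{\mathrm{i}\theta})|^{2}\,d\theta\Bigr)^z\leq m^z=\e.\]
Letting $r\to1$, we get $z^2(e(S)-1)\leq\e-1<9/5$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Proposition \ref{prop:integral}, the sum in the theorem is $\mathcal{I}(P)$. If $m\geq3$ then $e(S)-1\leq9\,\mathcal{I}(P)$ by Lemmas \ref{lem:lower} and \ref{lem:upper}. If $m=2$ then $e(S)=2$, and $9\,\mathcal{I}(P)\geq9\log2>1$.
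\end{proof}

\section{Large Primes}
\label{sec:large}

It remains to prove Theorem \ref{thm:large}. We show that a large prime can be removed from an order, provided that a suitable smaller divisor of that order lies in $S$. This rests on the familiar fact that a short vanishing sum of roots of unity cannot involve a large prime in an essential way (see Mann \cite{Mann}).

\begin{lem}\label{lem:descent}
Let $S$ be a numerical semigroup, and let $p$ and $q$ be distinct primes dividing $n$. Suppose that $n/(pq)\in S$ and that $p>2^{\omega(n)-2}$. If $\Phi_n$ divides $P$, then so does $\Phi_{n/p}$.
\end{lem}
\begin{proof}
Put $s=n/(pq)$, and let
\[ R(x)=A_s(x)\prod_r(1-x^{n/r}),\]
where $r$ runs over the primes dividing $n$ other than $p$ and $q$. The roots of $\Phi_{pq}(x^s)$ are simple, and the order of each divides $n$ but neither $n/p$ nor $n/q$. That order is thus either $n$ or a divisor of some $n/r$. Since $P$ divides $A_s$, it follows that $\Phi_{pq}(x^s)$ divides $R$.

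Write $R(x)=\sum_{i=0}^{s-1}x^iR_i(x^s)$. Then $\Phi_{pq}$ divides every $R_i$. Moreover $A_s$ has exactly one exponent in each class modulo $s$, so each $R_i$ has at most $2^{\omega(n)-2}$ non-zero terms.

Fix $i$, and let $\alpha$ and $\beta$ be primitive $p$th and $q$th roots of unity. For $0\leq h<p$, let $\gamma_h$ be the value at $\beta$ of the sum of the terms of $R_i$ whose exponent is congruent to $h$ modulo $p$. Then
\[ 0=R_i(\alpha\beta)=\sum_{h=0}^{p-1}\gamma_h\alpha^h.\]
As $\Phi_p$ is irreducible over $\Q(\beta)$, the $\gamma_h$ are all equal. One of them is an empty sum, because $R_i$ has fewer than $p$ terms. Hence they all vanish, and $R_i(\beta)=0$.

We have shown that $\Phi_q(x^s)$ divides $R$. If $\xi$ is a root of unity of order $n/p=sq$, then $\xi^s$ has order $q$, and so $R(\xi)=0$. Neither $\xi^s$ nor any $\xi^{n/r}$ equals $1$, so $P(\xi)=0$ by \eqref{eq:apery}.
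\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $a$ be a minimal generator, so that $a\geq2$ and $\varepsilon_a=-1$. By \eqref{eq:exponents} there is an order $n$, divisible by $a$, with $\mu(n/a)=-1$. Write $n/a=qp_1\cdots p_k$, where $k\geq0$ and $q<p_1<\cdots<p_k$ are primes. No $p_i$ is the smallest prime dividing $n$, so each exceeds $2^{\omega(n)-2}$.

For $0\leq i\leq k$, let $n_i=n/(p_1\cdots p_i)$. If $i<k$ then $n_i/(p_{i+1}q)$ is a multiple of $a$, and hence lies in $S$. Also $\omega(n_i)\leq\omega(n)$. Lemma \ref{lem:descent} therefore shows, by induction on $i$, that every $n_i$ is an order. In particular $n_k=aq$ is an order, which is the first assertion.

Consequently $e(S)\leq\sum_{n\in Z}\omega(n)$, and this is at most $2\ell(S)^2$ by Theorem \ref{thm:primes}.
\end{proof}

\end{document}
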